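# Borel cohomology generates its modules: a proof by killing top classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenlees proved that the genuine $G$-spectrum representing Borel cohomology with coefficients in $k$ generates its category of modules when the compact Lie group $G$ is $k$-connected. His proof rests on Dwyer's convergence theorem for the Eilenberg–Moore spectral sequence. We replace it with a finite induction on the homology of an orbit. We then derive his Künneth, universal coefficient and relative Gorenstein theorems in full, and show that $k$-connectedness is necessary for generation.

## 1. Results and background

Let $G$ be a compact Lie group and $k$ any commutative ring. Subgroups are closed. Put
$$b=F(EG_+,Hk),\qquad R=b^G=C^*(BG;k).$$
The group $G$ is **$k$-connected** if it is connected, or if $\pi_0G$ is a $p$-group for a prime $p$ that is nilpotent in $k$. A real representation $V$ is **$k$-orientable** if $G$ acts trivially on $\widetilde H_{\dim V}(S^V;k)$. Write $LG$ for the adjoint representation. For $H\le G$, put $L(G,H)=LG/LH$, a representation of $N_G(H)$.

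We prove the following results of Greenlees [G, Theorems 3.1, 2.1 and 6.1].

**Theorem A.** *If $G$ is $k$-connected, then $b$ generates the category of $b$-modules in genuine $G$-spectra. That is, every $b$-module $M$ with $\pi_*^GM=0$ is zero.*

**Theorem B.** *If $G$ is $k$-connected, then for all $b$-modules $M,N$ there are spectral sequences*
$$\operatorname{Tor}^{H^*(BG)}_{*,*}(\pi_*^GM,\pi_*^GN)\Rightarrow\pi_*^G(M\otimes_bN),$$
$$\operatorname{Ext}_{H^*(BG)}^{*,*}(\pi_*^GM,\pi_*^GN)\Rightarrow\pi_*^G\operatorname{Hom}_b(M,N).$$
*The first converges strongly and the second conditionally.*

**Theorem C.** *For every $G$ and every $H\le G$ there is an equivalence of $R$-modules*
$$\operatorname{Hom}_R\big(C^*(BH^{LG}),C^*(BG^{LG})\big)\simeq C^*(BH^{-L(G,H)}).$$
*If $G$ is $k$-connected, or if $LG$ is $k$-orientable, then also*
$$\operatorname{Hom}_R\big(C^*(BH),C^*(BG)\big)\simeq C^*(BH^{-L(G,H)}).$$
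*Both equivalences respect the action of $\pi_0(N_G(H)/H)$.*

### Previous proofs

The only earlier proof of Theorem A in this generality that I know is [G, §4]. It realizes a free resolution by $b$-modules and identifies the resulting filtration with that of a geometric cobar construction. It then invokes Dwyer's strong convergence theorem [D]. Theorem C corrects an assertion in [BG].

Other arguments cover restricted classes of groups, sometimes with more general coefficients.

- Greenlees [G, §5] treats tori directly. He treats $U(n)$ using the Eilenberg–Moore theorem and the Burnside ring.
- Mathew, Naumann and Noel [MNN] prove a related unipotence theorem for local systems on $BG$, for connected $G$ with $H^*(BG)$ polynomial.
- Pol and Williamson [PW] combine these two methods to prove generation for unitary groups with complex orientable coefficients.
- Linskens, Meier and Neugebauer [LMN, §6] prove generation for tori with further coefficient spectra.

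### What is new

The main contribution is the proof of Theorem A in Section 2. We restrict scalars to integral Borel cohomology and kill the homology of an orbit from the top, one cyclic subgroup at a time. The process is finite, so no convergence question arises. It uses no spectral sequence, bar or cobar construction, or maximal torus, and no information about $H^{>0}(BG)$.

The same vanishing statement gives all cases of Theorem C by one argument. As announced in the introduction of [G], no orientability of $LH$ is needed. Section 5 proves the converse of Theorem A, extending the rational example in [G, Remark 2.3].

Building unipotent objects from trivial ones is a familiar idea for dg modules, sheaves and local systems; see [BL], [DGI, §3], [M, Proposition 7.8] and the proof of [K, Lemma 5.6]. The point here is that a finite integral version proves the genuine equivariant theorem for all $k$ at once. The formal comparison in Section 3 and the use of a unitary embedding in Section 4 follow [G].

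### Conventions and standard facts

All constructions are derived. For a $G$-spectrum $C$, we write $\pi_*C=\bigoplus_i\pi_iC$ for its **underlying non-equivariant** homotopy, on which $\pi_0G$ acts. The equivariant groups are $\pi_*^KC$. For a spectrum $Y$, we put $C^*(Y)=F(Y,Hk)$.

The Borel spectrum is a commutative ring $G$-spectrum, functorial in $k$ and compatible with restriction to subgroups. See [MNN, §§5–6] for foundations. We use the following facts.

**(F1)** For a module $M$ over a ring $G$-spectrum $A$, we have $[\Sigma^nA\wedge G/K_+,M]_A=\pi_n^KM$. These groups commute with sums and sequential colimits. They vanish for all $n$ and $K$ exactly when $M\simeq0$.

**(F2)** A finite $G$-spectrum $X$ is dualizable: $X\wedge Y\simeq F(DX,Y)$ and $DX\wedge Y\simeq F(X,Y)$ [LMS, III.2].

**(F3)** For $H\le G$ and an $H$-spectrum $Y$, the Wirthmüller isomorphism [LMS, II.6] gives
$$(G_+\wedge_H\Sigma^{-L(G,H)}Y)^G\simeq Y^H,\qquad D(G/H_+)\simeq G_+\wedge_HS^{-L(G,H)}.$$

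Theorem A uses only (F1) and (F2).

## 2. Proof of Theorem A

A $G$-spectrum $C$ is **cofree** if $C\to F(EG_+,C)$ is an equivalence. Suspensions and cofibres of cofree spectra are cofree. So is $X\wedge b$ for finite $X$, since by (F2)
$$X\wedge b\simeq F(DX,b)\simeq F(EG_+,F(DX,Hk)).$$
If $C$ is cofree, then $C^K\simeq C^{hK}$ for every $K$. Hence a cofree $C$ with $\pi_*C=0$ is zero.

**Lemma 1.** *If $C$ is cofree and $\pi_iC=0$ for $i>n$, then restriction is an isomorphism $\pi_n^GC\cong(\pi_nC)^{\pi_0G}$.*

*Proof.* The underlying space of $\Omega^\infty\Sigma^{-n}C$ has contractible components. It therefore has the same homotopy fixed points as its discrete $G$-set of components, $\pi_nC$. Since $EG$ is connected,
$$\pi_n^GC=\pi_0\operatorname{Map}_G(EG,\pi_nC)=(\pi_nC)^{\pi_0G}.\qquad\square$$

Let $a=F(EG_+,H\mathbb Z)$. For $m\ge1$, let $a/m$ be the cofibre of $m\colon a\to a$. Both are cofree. Their underlying homotopy groups are $\mathbb Z$ and $\mathbb Z/m$, concentrated in degree $0$.

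**Lemma 2.** *Let $C$ be a cofree $a$-module such that $\pi_*C$ is a finitely generated abelian group. Suppose that either $G$ is connected, or both $\pi_0G$ and $\pi_*C$ are finite $p$-groups. Then $C$ is built from $a$ by finitely many shifts and cofibres.*

*Proof.* If $\pi_*C=0$, then $C\simeq0$. Otherwise let $\pi_nC$ be the top nonzero group. It contains a nonzero element $x$ fixed by $\pi_0G$. This is clear when $G$ is connected. In the other case, counting orbits shows that the number of fixed elements is divisible by $p$.

By Lemma 1, $x$ lifts to an element **of the same order** in $\pi_n^GC=[\Sigma^na,C]_a$. If the order is infinite, put $P=\Sigma^na$. If the order is $m<\infty$, put $P=\Sigma^na/m$ and extend the lift over $P$. In either case we obtain a map $P\to C$ that induces the inclusion $\mathbb Zx\subseteq\pi_*C$. Its cofibre $C_1$ has
$$\pi_*C_1=\pi_*C/\mathbb Zx,$$
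and again satisfies the hypotheses.

Repeat to obtain $C\to C_1\to C_2\to\cdots$. As long as the process continues, the kernels of $\pi_*C\to\pi_*C_j$ strictly increase. A finitely generated abelian group has no infinite strictly increasing chain of subgroups, so some $C_j$ is zero. Thus $C$ is a finite iterated extension of the modules $P$. $\square$

**Proof of Theorem A.** Suppose $\pi_*^GM=0$, and regard $M$ as an $a$-module through $a\to b$. Then $[\Sigma^*C,M]_a=0$ for $C=a$, and hence for every $C$ as in Lemma 2. Fix $K\le G$. The compact manifold $G/K$ has finitely generated total homology.

If $G$ is connected, take $C=a\wedge G/K_+$, for which $\pi_*C=H_*(G/K;\mathbb Z)$. By (F1), $\pi_*^KM=0$.

Otherwise take $C=a/p\wedge G/K_+$, for which $\pi_*C=H_*(G/K;\mathbb F_p)$. The vanishing of $[\Sigma^*C,M]_a$ says that $p$ acts bijectively on $\pi_*^KM$. But this is a module over $\pi_0^Gb=k$, where $p$ is nilpotent. Again $\pi_*^KM=0$.

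Since $K$ was arbitrary, $M\simeq0$. $\square$

## 3. Proof of Theorem B

For the moment let $G$ be arbitrary. Every $b$-module $M$ lies in a cofibre sequence
$$M'\to M\to M'',\qquad \pi_*^GM''=0, \tag{1}$$
where $M'$ is built from $b$ by shifts, sums and cofibres. To construct $M''$, attach cells along maps $\Sigma^nb\to M$ to kill $\pi_*^GM$, repeat countably often, and take the colimit.

The lax monoidal structure on fixed points gives natural maps of $R$-modules
$$\mu\colon M^G\otimes_RN^G\to(M\otimes_bN)^G,\qquad
\theta\colon\operatorname{Hom}_b(M,N)^G\to\operatorname{Hom}_R(M^G,N^G).$$
Both are equivalences for $M=b$. For fixed $N$, the class of $M$ for which they are equivalences is closed under shifts, sums and cofibres. It therefore contains $M'$.

Now let $G$ be $k$-connected. Theorem A gives $M''\simeq0$. Thus every module is built from $b$, and $\mu$ and $\theta$ are always equivalences.

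For modules $P,Q$ over a non-equivariant commutative ring spectrum $R$, [EKMM, IV.4] provides spectral sequences
$$\operatorname{Tor}^{R_*}(P_*,Q_*)\Rightarrow\pi_*(P\otimes_RQ),\qquad
\operatorname{Ext}_{R_*}(P_*,Q_*)\Rightarrow\pi_*\operatorname{Hom}_R(P,Q),$$
which converge strongly and conditionally, respectively. Taking $P=M^G$ and $Q=N^G$ proves Theorem B. $\square$

In particular, $M=F(X,b)$ and $N=F(G/K_+,b)$ give the strongly convergent spectral sequence
$$\operatorname{Tor}^{H^*(BG)}(b_G^*X,H^*(BK))\Rightarrow b_K^*X$$
of [G, Corollary 2.2]. This Eilenberg–Moore statement is thus a consequence of the argument.

## 4. Proof of Theorem C

Lemma 1 also gives the Thom isomorphism. Let $V$ be $k$-orientable of dimension $d$. A generator of $\pi_d(\Sigma^Vb)\cong k$ lifts to a $b$-module map $\Sigma^db\to\Sigma^Vb$. Its cofibre is cofree with zero underlying homotopy, so
$$\Sigma^Vb\simeq\Sigma^db. \tag{2}$$

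**Lemma 3.** *Let $N=\Sigma^{-V}b$, where one of the following holds:*

1. *$V=0$ and $G$ is $k$-connected;*
2. *$V=LG$ and $G$ is arbitrary;*
3. *$V=0$ and $LG$ is $k$-orientable.*

*Then $\theta\colon\operatorname{Hom}_b(M,N)^G\to\operatorname{Hom}_R(M^G,N^G)$ is an equivalence for every $b$-module $M$.*

*Proof.* By (1), it suffices to treat $M$ with $M^G\simeq0$. The target of $\theta$ is then zero, so we must show that $\operatorname{Hom}_b(M,N)^G\simeq0$.

In case 1, $M\simeq0$ by Theorem A.

In case 2, embed $G$ in a unitary group $U$. Let $b_U$ be its Borel spectrum and put $L=L(U,G)$. By (F3), the induced $b_U$-module $U_+\wedge_G\Sigma^{-L}M$ has $U$-fixed points $M^G\simeq0$. Since $U$ is connected, this module is zero by Theorem A. Induction is left adjoint to restriction, so
$$0\simeq\operatorname{Hom}_{b_U}(U_+\wedge_G\Sigma^{-L}M,b_U)^U\simeq\operatorname{Hom}_b(M,\Sigma^Lb)^G.$$
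The $G$-representation $LU\cong L\oplus LG$ is orientable because $U$ is connected. By (2), $\Sigma^Lb\simeq\Sigma^{\dim U}N$, which gives the required vanishing.

Case 3 follows from case 2, since (2) makes $b$ a shift of $\Sigma^{-LG}b$. $\square$

**Proof of Theorem C.** Take $V$ and $N$ as in Lemma 3, and let $X$ be a finite $G$-spectrum. By (F2) and the invertibility of $S^V$,
$$\operatorname{Hom}_b(F(X,N),N)\simeq F(DX,\operatorname{Hom}_b(N,N))\simeq F(DX,b).$$
For every $G$-spectrum $Y$, the definition of $b$ gives $F(Y,b)^G\simeq C^*(Y_{hG})$. Lemma 3 with $M=F(X,N)$ therefore yields an equivalence of $R$-modules
$$\operatorname{Hom}_R\big(C^*((X\wedge S^V)_{hG}),\,C^*(BG^V)\big)\simeq C^*((DX)_{hG}), \tag{3}$$
natural in $X$.

Take $X=G/H_+$. Then $(X\wedge S^V)_{hG}\simeq BH^V$, and (F3) gives $(DX)_{hG}\simeq BH^{-L(G,H)}$. The three cases of Lemma 3 now give the asserted equivalences.

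It remains to check the action of $W=N_G(H)/H$. This group acts on $G/H$ by $G$-maps, so (3) respects the induced actions by naturality. To identify the action on $BH^{-L(G,H)}$, regard $G/H$ as a homogeneous space for $G\times W$. The stabilizer of the identity coset is $N_G(H)$, embedded by $n\mapsto(n,nH)$. It acts on the tangent space $L(G,H)$ by conjugation. Hence (F3), applied to $G\times W$, gives
$$D(G/H_+)\simeq(G\times W)_+\wedge_{N_G(H)}S^{-L(G,H)}.$$
Taking homotopy $G$-orbits gives $(S^{-L(G,H)})_{hH}$ with its usual residual $W$-action. $\square$

## 5. The hypothesis of Theorem A is necessary

**Proposition.** *If $k\ne0$ and $b$ generates its modules, then $G$ is $k$-connected.*

*Proof.* Let $q$ be a prime dividing $|\pi_0G|$, and choose $\gamma\in\pi_0G$ of order $q$. Put $t=\gamma-1$. Consider the modules $M$ such that each element of $\pi_*M$ is killed by a power of $t$. This class contains $b$ and is closed under shifts, sums and cofibres. By (1) and the hypothesis, it contains every module.

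Apply this to $b\wedge(\pi_0G)_+$, whose underlying homotopy is $k[\pi_0G]$. We obtain $t^r=0$ in $k[\pi_0G]$ for some $r$. Expanding $(1+t)^q=1$ gives $qt\in t^2k[t]$, so $q^rt=0$. The coefficient of $\gamma$ shows that $q^r=0$ in $k$.

Two distinct primes cannot both be nilpotent in a nonzero ring. Hence $\pi_0G$ is trivial, or is a $p$-group with $p$ nilpotent in $k$. $\square$
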